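\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\GG}{\mathbb G}

\begin{document}
\title{Statistical Inference for $k$-Means on the Line\\ with a Diverging Number of Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $k$-means clustering of $n$ observations from a smooth density on an interval, when $k$ grows with $n$. The limit theory of $k$-means was developed for fixed $k$, and it has not been known how far it extends. We show that there is a sharp transition at $k\asymp n^{1/4}$. The centers converge at rate $\sqrt n/k$ to a nondegenerate Gaussian process if and only if $k=o(n^{1/4})$. For every diverging $k$ with $k\log k=o(n)$, the excess distortion has exact order $\min(n^{-1},k^{-4/3}n^{-2/3})$. Above the transition we find its asymptotic constant, which is an explicit functional of the density times a universal number. The improvement that $k$-means achieves on the training sample is asymptotically equal to the excess distortion below the transition, and is three times as large above it. Two applications are given: (1) confidence intervals for the centers, and (2) the amount of training data needed by a scalar quantizer.
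\end{abstract}

\section{Introduction}\label{sec-intro}

The $k$-means method summarizes a sample by $k$ centers that minimize the mean squared distance from an observation to its nearest center. On the real line it is used for the design of quantizers (Lloyd, 1982) and for stratification (Dalenius, 1950), and the global optimum can be computed by dynamic programming (Wang and Song, 2011). Its statistical properties are well understood when $k$ is fixed. The centers are consistent (Pollard, 1981) and asymptotically normal (Hartigan, 1978; Pollard, 1982). The excess distortion decreases at rate $1/n$ for regular distributions (Chou, 1994; Antos et al., 2005; Levrard, 2013, 2015), while the distribution-free rate is $n^{-1/2}$ (Bartlett et al., 1998; Biau et al., 2008).

Much less is known when $k$ is large, although this is the usual situation in quantization. The closest work is that of Wong (1984), who showed that the lengths of the sample clusters follow the population law when $k=o\{(n/\log n)^{1/3}\}$. The bounds of order $1/n$ contain curvature constants that deteriorate with $k$, and the effect of the training sample size on large codebooks has been examined empirically (Cosman et al., 1991; Cohn et al., 1994). To our knowledge, two basic questions have remained open, even in one dimension. For which $k$ does the normal approximation of Hartigan and Pollard hold? And what is the order of the excess distortion as a function of $k$ and $n$? General results for M-estimators of increasing dimension, such as those of He and Shao (2000), do not answer them, because the criterion is not convex and its population Hessian has condition number of order $k^2$.

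In this paper we answer both questions for smooth positive densities on an interval. Asymptotic normality at the rate given by the linear theory holds exactly when $k=o(n^{1/4})$. In this range the excess distortion is of order $1/n$, with a limit law that is the same for all diverging $k$. When $k\gg n^{1/4}$ and $k\log k=o(n)$, the excess distortion is asymptotic to a constant times $k^{-4/3}n^{-2/3}$. Relative to the optimal distortion, it is therefore proportional to $(k/n)^{2/3}$.

Specifically, we view the displacements of the centers, measured in cluster lengths, as a function on $[0,1]$. The population criterion is close to the Dirichlet energy of this function. The sampling noise is nearly linear in the function as long as the displacements are small, but it is periodic, since shifting the centers by one cluster length only relabels them. The problem is thus that of an elastic string in a random periodic potential. The balance between the two terms is familiar in physics from Larkin (1970) and Imry and Ma (1975). The variational problem that appears in the limit is of the type studied by E et al.\ (2000) for the randomly forced Burgers equation.

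Section~\ref{sec-model} introduces the estimator and Section~\ref{sec-inference} states the results. Section~\ref{sec-app} gives two applications, and Section~\ref{sec-disc} describes the limitations of the work. The proofs are in the appendices.

The following notation is used. The letters $C$ and $C_0,C_1,\dots$ denote positive constants that depend only on the density, unless stated otherwise, and $C$ may change between occurrences. For positive random variables, $Y_n\asymp_p r_n$ means that $Y_n/r_n$ and $r_n/Y_n$ are both $O_p(1)$. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the $L^2$ and uniform norms of a function. The space $H^1$ consists of the absolutely continuous functions with square integrable derivative, and $H^1_0$ of those that vanish at both endpoints.

\section{Model and Estimation}\label{sec-model}

Let $X_1,\dots,X_n$ be independent observations from a distribution $P$ with density $f$ on $[0,1]$, and let $P_n$ be their empirical distribution. For centers $c=(c_1,\dots,c_k)$ with $0\le c_1\le\dots\le c_k\le1$, put
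\[
\phi_c(x)=\min_j(x-c_j)^2,\qquad W(c)=\int\phi_c\,dP,\qquad W_n(c)=\int\phi_c\,dP_n .
\]
Let $c^*$ minimize $W$. The $k$-means estimator $\hat c$ is any measurable choice of a global minimizer of $W_n$. Besides $\hat c-c^*$, we study the excess distortion and the training gain,
\[
R_n=W(\hat c)-W(c^*),\qquad T_n=W_n(c^*)-W_n(\hat c).
\]
Both are nonnegative.

\begin{example}\label{ex-quant}
In scalar quantization, $c$ is a codebook and a signal value is replaced by the nearest codeword. The codebook $\hat c$ is trained on $n$ samples. Then $R_n$ is the additional mean squared error on future signals that is caused by training on a finite sample.
\end{example}

\begin{example}
When a continuous variable is grouped into $k$ classes by least squares, $c_j^*$ is the mean of the $j$th population class. A confidence interval for $c_j^*$ indicates how much the grouping would change in a new sample.
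\end{example}

The optimal centers are nearly equally spaced after a change of scale. Define
\[
A=\int_0^1f^{1/3},\qquad G(x)=\frac1A\int_0^xf^{1/3},\qquad \tau(s)=(G^{-1})'(s)=A\,f\{G^{-1}(s)\}^{-1/3},
\]
and let $t_j=(j-1/2)/k$ for $1\le j\le k$, with $t_0=0$ and $t_{k+1}=1$.

\section{Statistical Inference}\label{sec-inference}

We work under the following conditions.

\begin{condition}\label{cond-f}
The density $f$ is strictly positive and three times continuously differentiable on $[0,1]$.
\end{condition}

\begin{condition}\label{cond-k}
As $n\to\infty$, $k\to\infty$ and $k\log k/n\to0$.
\end{condition}

Condition~\ref{cond-f} does not require log-concavity or unimodality. Condition~\ref{cond-k} ensures that all intervals of length comparable to $1/k$ receive about their expected number of observations. We first describe the target of estimation. The leading terms below are classical (Panter and Dite, 1951; Graf and Luschgy, 2000).

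\begin{proposition}\label{prop-pop}
Under Condition~\ref{cond-f}, the minimizer $c^*$ is unique for all large $k$. Moreover, $\max_j|G(c_j^*)-t_j|=O(1/k)$ and $W(c^*)=A^3\{1+O(1/k)\}/(12k^2)$.
\end{proposition}

Our first theorem shows that the sample clusters have the right lengths.

\begin{theorem}\label{thm-cons}
Under Conditions~\ref{cond-f} and~\ref{cond-k},
\[
\max_{1\le j<k}\big|k(\hat c_{j+1}-\hat c_j)-\tau(t_j)\big|=o_p(1).
\]
\end{theorem}

For the global optimum, this extends the range of Wong (1984) from $k=o\{(n/\log n)^{1/3}\}$ to $k=o(n/\log n)$. Wong's result also covers local optima, which we do not consider. The next theorem gives the exact order of the excess distortion.

\begin{theorem}\label{thm-rate}
Under Conditions~\ref{cond-f} and~\ref{cond-k},
\[
R_n\asymp_p\min\big(n^{-1},k^{-4/3}n^{-2/3}\big),\qquad T_n\asymp_p\min\big(n^{-1},k^{-4/3}n^{-2/3}\big),
\]
and $\max_j|\hat c_j-c_j^*|=O_p\{\min(kn^{-1/2},k^{1/3}n^{-1/3})\}$.
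\end{theorem}

The two rates in Theorem~\ref{thm-rate} meet at $k=n^{1/4}$. We now show that this is also where the normal approximation ends. Let $U_n$ be the continuous function that vanishes at $0$ and $1$, is linear on each $[t_j,t_{j+1}]$, and satisfies
\[
U_n(t_j)=\frac{\sqrt n}{k}(\hat c_j-c_j^*),\qquad 1\le j\le k .
\]
With $K(t,s)=\min(t,s)-ts$ and a standard Brownian motion $B$, define
\[
V(t)=\frac{2}{\sqrt{3A^3}}\int_0^1K(t,s)\tau(s)\,dB(s).
\]

\begin{theorem}\label{thm-clt}
Assume Conditions~\ref{cond-f} and~\ref{cond-k}.
\begin{itemize}
\item[(a)] If $k^4/n\to0$, then $U_n\to\tau V$ in distribution in $C[0,1]$, and
\[
(nR_n,nT_n)\to\tfrac14A^3\|V'\|_2^2\,(1,1)\quad\text{in distribution}.
\]
\item[(b)] If $\liminf k^4/n>0$, there are constants $a,a'>0$, depending on $f$ and on this lower limit, such that
\[
\limsup_n\pr(\|U_n\|_\infty>x)\le a'\exp(-ax^4)\quad\text{for all large }x.
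\]
If $k^4/n\to\infty$, then $\|U_n\|_\infty=o_p(1)$.
\end{itemize}
Consequently, for each $t\in(0,1)$, $U_n(t)$ has a nondegenerate normal limit if and only if $k=o(n^{1/4})$.
\end{theorem}

\begin{remark}
In part (a) the error of a center is of order $k/\sqrt n$, while a cluster has length of order $1/k$. The threshold is reached when the centers move by a whole cluster length. A center with known cluster boundaries would be estimated with error of order $(nk)^{-1/2}$ only. The much larger actual error comes from a smooth collective motion of all the centers.
\end{remark}

It remains to describe $R_n$ and $T_n$ above the threshold. Let
\[
q(y)=\operatorname{dist}(y,\mathbb Z+\tfrac12)^2-\tfrac1{12},
\]
a Lipschitz function of period one and mean zero. Let $\Xi$ be Gaussian white noise on $[0,\infty)\times[0,1]$, and for $\theta\in H^1[0,L]$ put
\[
\GG_L(\theta)=\int_0^L\!\!\int_0^1q\{y-\theta(t)\}\,\Xi(dt,dy).
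\]
We take the version that is continuous in the uniform norm on each set where $\|\theta'\|_2$ is bounded. Lemma~\ref{lem-gamma} in Appendix A shows that
\begin{equation}\label{eq-gamma}
\gamma=\lim_{L\to\infty}\frac1L\,\E\sup_{\theta\in H^1_0[0,L]}\big\{\GG_L(\theta)-\|\theta'\|_2^2\big\}
\end{equation}
exists and lies in $(0,\infty)$. Set
\[
\Gamma_f=4^{1/3}\gamma\Big(\int_0^1f^{1/3}\Big)^{4/3}\int_0^1f^{-1/9}.
\]

\begin{theorem}\label{thm-const}
Assume Conditions~\ref{cond-f} and~\ref{cond-k}, and let $k^4/n\to\infty$. Then, in probability,
\[
k^{4/3}n^{2/3}\,T_n\to\Gamma_f,\qquad k^{4/3}n^{2/3}\,R_n\to\Gamma_f/3 .
\]
\end{theorem}

\begin{remark}
For a regular M-estimator, the training gain and the excess risk agree to first order, and this is the basis of Akaike-type corrections. Theorems~\ref{thm-clt} and~\ref{thm-const} show that $T_n/R_n\to1$ when $k\ll n^{1/4}$, whereas $T_n/R_n\to3$ when $k\gg n^{1/4}$. Neither limit depends on $f$.
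\end{remark}

\section{Applications}\label{sec-app}

Conditions~\ref{cond-f} and~\ref{cond-k} are assumed in this section.

\subsection{Application to Confidence Intervals}

Suppose that $k=o(n^{1/4})$ and $j/k\to t\in(0,1)$. Put $\hat\tau_i=k(\hat c_{i+1}-\hat c_i)$ and
\[
\hat\sigma_j^2=\frac{\hat\tau_j^2}{9nkW_n(\hat c)}\sum_{i=1}^{k-1}K(t_j,t_i)^2\,\hat\tau_i^2 .
\]
Since $\phi_{c^*}=O(k^{-2})$ uniformly, $W_n(c^*)=W(c^*)+O_p(k^{-2}n^{-1/2})$. Proposition~\ref{prop-pop} and Theorem~\ref{thm-rate} then give $12k^2W_n(\hat c)\to A^3$ in probability. By Theorem~\ref{thm-cons}, $n\hat\sigma_j^2/k^2$ converges in probability to the variance of $\tau(t)V(t)$. Hence
\[
(\hat c_j-c_j^*)/\hat\sigma_j\to N(0,1)\quad\text{in distribution}.
\]
The resulting intervals are computed from the output of $k$-means alone and need no separate density estimate. For the uniform density, the asymptotic variance of $\hat c_j$ is $4k^2t^2(1-t)^2/(9n)$.

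\subsection{Application to Quantizer Training}

Return to Example~\ref{ex-quant} and let $k\gg n^{1/4}$. Proposition~\ref{prop-pop} and Theorem~\ref{thm-const} give
\[
\frac{W(\hat c)}{W(c^*)}-1=\frac{4\Gamma_f}{A^3}\Big(\frac kn\Big)^{2/3}\{1+o_p(1)\}.
\]
The relative loss thus depends on $k$ and $n$ only through the number of training samples per codeword, with exponent $2/3$. Also, $W(c^*)-W_n(c^*)=O_p(k^{-2}n^{-1/2})$ is negligible compared with $R_n$ in this range, so
\[
W(\hat c)-W_n(\hat c)=4R_n\{1+o_p(1)\}.
\]
The loss due to finite training is therefore one quarter of the gap between the test and training distortions.

\section{Discussions}\label{sec-disc}

We have located the point at which the classical limit theory of $k$-means on the line breaks down, and have determined the excess distortion on both sides of it. Several questions are not settled here. We do not identify the limit law when $k\asymp n^{1/4}$. Above the threshold, the bound on $\max_j|\hat c_j-c_j^*|$ in Theorem~\ref{thm-rate} is only an upper bound, and we do not expect it to be sharp. We have no closed form for $\gamma$.

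The results concern the global optimum for a positive density on a compact interval. Unbounded supports would require a separate treatment of the outermost clusters. In dimension two and higher, the corresponding analysis would need information on the structure of optimal quantizers that is not available at present.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Antos, A., Gy\"orfi, L. and Gy\"orgy, A. (2005). Individual convergence rates in empirical vector quantizer design. \emph{IEEE Trans. Inform. Theory} 51, 4013--4022.

Bakhtin, Y., Cator, E. and Khanin, K. (2014). Space-time stationary solutions for the Burgers equation. \emph{J. Amer. Math. Soc.} 27, 193--238.

Bartlett, P. L., Linder, T. and Lugosi, G. (1998). The minimax distortion redundancy in empirical quantizer design. \emph{IEEE Trans. Inform. Theory} 44, 1802--1813.

Biau, G., Devroye, L. and Lugosi, G. (2008). On the performance of clustering in Hilbert spaces. \emph{IEEE Trans. Inform. Theory} 54, 781--790.

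Birman, M. S. and Solomjak, M. Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Math. USSR Sb.} 2, 295--317.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

Chatterjee, S. (2014). A new perspective on least squares under convex constraint. \emph{Ann. Statist.} 42, 2340--2381.

Chou, P. A. (1994). The distortion of vector quantizers trained on $n$ vectors decreases to the optimum as $O_p(1/n)$. \emph{Proc. IEEE Int. Symp. Inform. Theory}.

Cohn, D., Riskin, E. A. and Ladner, R. (1994). Theory and practice of vector quantizers trained on small training sets. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 16, 54--65.

Cosman, P. C., Perlmutter, K. O., Perlmutter, S. M., Olshen, R. A. and Gray, R. M. (1991). Training sequence size and vector quantizer performance. \emph{Proc. 25th Asilomar Conf. Signals, Systems and Computers}.

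Dalenius, T. (1950). The problem of optimum stratification. \emph{Skand. Aktuarietidskr.} 33, 203--213.

E, W., Khanin, K., Mazel, A. and Sinai, Ya. (2000). Invariant measures for Burgers equation with stochastic forcing. \emph{Ann. of Math.} 151, 877--960.

Graf, S. and Luschgy, H. (2000). \emph{Foundations of Quantization for Probability Distributions}. Springer.

Hartigan, J. A. (1978). Asymptotic distributions for clustering criteria. \emph{Ann. Statist.} 6, 117--131.

He, X. and Shao, Q.-M. (2000). On parameters of increasing dimensions. \emph{J. Multivariate Anal.} 73, 120--135.

Imry, Y. and Ma, S.-K. (1975). Random-field instability of the ordered state of continuous symmetry. \emph{Phys. Rev. Lett.} 35, 1399--1401.

Larkin, A. I. (1970). Effect of inhomogeneities on the structure of the mixed state of superconductors. \emph{Soviet Phys. JETP} 31, 784--786.

Levrard, C. (2013). Fast rates for empirical vector quantization. \emph{Electron. J. Stat.} 7, 1716--1746.

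Levrard, C. (2015). Nonasymptotic bounds for vector quantization in Hilbert spaces. \emph{Ann. Statist.} 43, 592--619.

Lloyd, S. P. (1982). Least squares quantization in PCM. \emph{IEEE Trans. Inform. Theory} 28, 129--137.

Panter, P. F. and Dite, W. (1951). Quantization distortion in pulse-count modulation with nonuniform spacing of levels. \emph{Proc. IRE} 39, 44--48.

Pollard, D. (1981). Strong consistency of $k$-means clustering. \emph{Ann. Statist.} 9, 135--140.

Pollard, D. (1982). A central limit theorem for $k$-means clustering. \emph{Ann. Probab.} 10, 919--926.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Wang, H. and Song, M. (2011). Ckmeans.1d.dp: optimal $k$-means clustering in one dimension by dynamic programming. \emph{The R Journal} 3(2), 29--33.

Wong, M. A. (1984). Asymptotic properties of univariate sample $k$-means clusters. \emph{J. Classification} 1, 255--270.
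\endgroup

\appendix
\section*{Appendix A: Proofs of Theorems and Proposition}

Each supporting lemma is stated where it is first needed and is proved in Appendix B. Throughout, $k$ is sufficiently large, and
\[
h=1/k,\qquad \kappa=k^2/\sqrt n,\qquad b=A^3/4,\qquad \nu_ng=\sqrt n\int g\,d(P_n-P).
\]
For centers $c$, put $c_0=0$, $c_{k+1}=1$ and $s_j=G(c_j)$. For $0\le j\le k$, the $j$th gap is $[c_j,c_{j+1}]$, and we write
\[
\lambda_j=s_{j+1}-s_j,\qquad \mu_j=\lambda_j/\omega_j,\qquad\text{where }\omega_0=\omega_k=\tfrac12\text{ and }\omega_j=1\text{ otherwise}.
\]
Since $\sum\omega_j\mu_j=1$ and $\sum\omega_j=k$, the number $h$ is a weighted average of the $\mu_j$. Quantities belonging to $c^*$ carry a star.

The contribution of a gap to $W(c)$ is
\begin{equation}\label{eq-gap}
\int_{c_j}^{c_{j+1}}\phi_cf=\frac{A^3}{12}\,\omega_j\mu_j^3+\lambda_j^4\,\psi_j(s_j,s_{j+1}),
\end{equation}
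where $\psi_j$ is one of three fixed $C^2$ functions on $[0,1]^2$. Indeed, for $0<j<k$ the left side equals
\[
\lambda_j^3\Big\{\int_0^1\tau(s_j+u\lambda_j)\,du\Big\}^3\int_0^1\min(u,1-u)^2f\{c_j+u(c_{j+1}-c_j)\}\,du .
\]
The coefficient of $\lambda_j^3$ is a $C^3$ function of $(s_j,s_{j+1})$. On the diagonal it equals $A^3/12$, because $f(x)\tau\{G(x)\}^3=A^3$. For the two end gaps, $\min(u,1-u)$ is replaced by $1-u$ or $u$.

For a probability measure $Q$ on $[0,1]$, let $\eta(Q)=k\sup|Q(I)-P(I)|$, the supremum being over intervals of length at most $h$. Let $\cC(\varepsilon)=\{c:\max_j|\mu_j-h|\le\varepsilon h\}$.

\begin{lemma}\label{lem-gaps}
For every $\varepsilon>0$ there are $\eta_0>0$ and $k_0$ with the following property. If $k\ge k_0$ and $\eta(Q)\le\eta_0$, then every minimizer of $\int\phi_c\,dQ$ lies in $\cC(\varepsilon)$.
\end{lemma}

Write $\cC=\cC(1)$. Fix a minimizer $c^*$ of $W$. For any $c$, let $\theta_c\in H^1_0[0,1]$ be linear on each $[t_j,t_{j+1}]$, with $\theta_c(t_j)=k(s_j-s_j^*)$. As $t_{j+1}-t_j=\omega_jh$, its energy is
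\[
\cE(c)=\|\theta_c'\|_2^2=k^3\sum_{j=0}^k(\lambda_j-\lambda_j^*)^2/\omega_j .
\]

\begin{lemma}\label{lem-quad}
We have $\max_j|\mu_j^*-h|=O(h^2)$. For all $c\in\cC$,
\[
C^{-1}\cE(c)\le k^4\{W(c)-W(c^*)\}\le C\cE(c).
\]
For $\varepsilon\le1$ and $c\in\cC(\varepsilon)$, $k^4\{W(c)-W(c^*)\}=\{b+O(\varepsilon+h)\}\cE(c)$, uniformly.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-pop}]
By Lemma~\ref{lem-gaps} with $Q=P$, every minimizer of $W$ lies in $\cC$. By Lemma~\ref{lem-quad} it has zero energy, and so equals $c^*$. The other statements follow from $\mu_j^*=h+O(h^2)$ and \eqref{eq-gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cons}]
Fix an integer $M$, and divide $[0,1]$ into $Mk$ equal intervals. By Bernstein's inequality, the probability that $|P_n(I)-P(I)|>h/M^2$ for at least one of them is at most $2Mk\exp(-a n/k)$, where $a>0$ depends on $M$ and $f$. This tends to zero by Condition~\ref{cond-k}. On the complementary event, $\eta(P_n)\le C/M$. Hence $\eta(P_n)=o_p(1)$, and Lemma~\ref{lem-gaps} provides constants $\varepsilon_n\to0$ such that
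\begin{equation}\label{eq-reg}
\pr\{\hat c\in\cC(\varepsilon_n)\}\to1 .
\end{equation}
For $c\in\cC(\varepsilon_n)$ we have $s_j=t_j+o(1)$ and $k(c_{j+1}-c_j)=\tau(t_j)+o(1)$, uniformly in $1\le j<k$.
\end{proof}

For the remaining proofs, put $Z_n(c)=\nu_n(k^2\phi_c-k^2\phi_{c^*})$, so that
\begin{equation}\label{eq-basic}
k^4\{W_n(c)-W_n(c^*)\}=k^4\{W(c)-W(c^*)\}+\kappa Z_n(c).
\end{equation}
For $c,\tilde c\in\cC$ we have $\phi_c^{1/2}\le Ch$ and $|\phi_c^{1/2}-\phi_{\tilde c}^{1/2}|\le\max_j|c_j-\tilde c_j|\le Ch\|\theta_c-\theta_{\tilde c}\|_\infty$. Therefore
\begin{equation}\label{eq-lip}
\|k^2\phi_c-k^2\phi_{\tilde c}\|_\infty\le C\min(1,\|\theta_c-\theta_{\tilde c}\|_\infty),\qquad \max_j|c_j-c_j^*|\le Ch\,\cE(c)^{1/2}.
\end{equation}

We use two standard results. Let $N(u,\mathcal F)$ be the covering number of a class $\mathcal F$ at radius $u$ in the uniform norm. The first result, due to Birman and Solomjak (1967), is that for functions on $[0,1]$,
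\begin{equation}\label{eq-bs}
\log N\big(u,\{\theta:\theta(0)=0,\ \|\theta'\|_2\le r\}\big)\le Cr/u\qquad(u>0).
\end{equation}
For the second, let $\mathcal F$ be a separable class of functions that are bounded by $\sigma$ and vanish outside a common set of probability $\pi$. Suppose that $\log N(u,\mathcal F)\le D/u$ for $0<u\le\sigma$. Then
\begin{equation}\label{eq-max}
\Big(\E\sup_{g\in\mathcal F}|\nu_ng|^2\Big)^{1/2}\le C\sqrt\pi\,(\sigma+\sqrt{D\sigma}),\qquad
\pr\Big\{\sup_{g\in\mathcal F}|\nu_ng|>C(\sigma+\sqrt{D\sigma}+x\sigma)\Big\}\le e^{-x^2}.
\end{equation}
The moment bound is Theorem 2.14.1 of van der Vaart and Wellner (1996), with envelope $\sigma$ times the indicator of the set. The tail bound follows from it by the bounded differences inequality (Boucheron et al., 2013).

By \eqref{eq-lip} and \eqref{eq-bs}, we may apply \eqref{eq-max} to $Z_n$ on $\{c\in\cC:\cE(c)\le E\}$, with $D=C\sqrt E$ and $\sigma=C\min(1,\sqrt E)$. In particular,
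\begin{equation}\label{eq-mod}
\E\sup_{c\in\cC,\ \cE(c)\le E}|Z_n(c)|\le C\min(E^{1/2},E^{1/4}).
\end{equation}
Finally, put $E_n=\min(\kappa^2,\kappa^{4/3})$. It satisfies
\begin{equation}\label{eq-En}
h^4E_n=\min(n^{-1},k^{-4/3}n^{-2/3}),\qquad \kappa\min(E_n^{1/2},E_n^{1/4})=E_n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-rate}]
We start with the upper bounds.

\begin{lemma}\label{lem-tail}
The probability $\pr\{\hat c\in\cC,\ \cE(\hat c)>E\}$ is at most $C\exp\{-E/(C\kappa^2)\}$ if $E\ge C\kappa^2$. It is at most $C\exp\{-E^2/(C\kappa^2)\}$ if $E\ge C\max(\kappa,\kappa^{4/3})$.
\end{lemma}

Using the first bound when $\kappa\le1$ and the second when $\kappa>1$, together with \eqref{eq-reg}, we get $\cE(\hat c)=O_p(E_n)$. The upper bounds for $R_n$ and for the centers follow from Lemma~\ref{lem-quad} and \eqref{eq-lip}. By \eqref{eq-basic}, $k^4T_n\le\kappa|Z_n(\hat c)|$, and this is $O_p(E_n)$ by \eqref{eq-mod} and \eqref{eq-En}.

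The lower bound for $T_n$ comes from an explicit competitor.

\begin{lemma}\label{lem-gain}
For every integer $m$ with $\kappa^{2/3}\le m\le k/8$, $\pr\{k^4T_n<\kappa^2/(Cm)\}\le C/m$.
\end{lemma}

Take $m=M\lceil\kappa^{2/3}\rceil$ with a fixed integer $M$. This choice is admissible for large $n$, because $\kappa^{2/3}/k=(k/n)^{1/3}\to0$. Since $\kappa^2/m\ge E_n/(2M)$ and $M$ is arbitrary, $E_n/(k^4T_n)=O_p(1)$.

To bound $R_n$ from below, we compare the gain with a localized supremum, in the spirit of Chatterjee (2014). Let $0<\delta\le1$. If $\hat c\in\cC$ and $\cE(\hat c)\le\delta E_n$, then
\[
k^4T_n\le\kappa\sup_{c\in\cC,\ \cE(c)\le\delta E_n}|Z_n(c)|.
\]
The right side has mean at most $C\delta^{1/4}E_n$. By Markov's inequality,
\[
\pr\{\hat c\in\cC,\ \cE(\hat c)\le\delta E_n\}\le\pr(k^4T_n\le\delta^{1/8}E_n)+C\delta^{1/8}.
\]
The upper limit of the right side tends to zero with $\delta$. Thus $E_n/\cE(\hat c)=O_p(1)$, and Lemma~\ref{lem-quad} completes the proof.
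\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-clt}]
(a) Here $\kappa\to0$. For $M>0$ let $\mathcal K_M=\{\vartheta\in H^1_0[0,1]:\|\vartheta'\|_2\le M\}$, which is compact in the uniform norm. Let $\Pi\vartheta$ be the linear interpolant of $\vartheta$ at the $t_j$. The map $\Pi$ increases neither $\|\vartheta\|_\infty$ nor $\|\vartheta'\|_2$.

For $\vartheta\in\mathcal K_M$ define $c[\vartheta]$ by $s_j=s_j^*+h\kappa\vartheta(t_j)$. Then $\theta_{c[\vartheta]}=\kappa\Pi\vartheta$, and $c[\vartheta]\in\cC(\varepsilon)$ with $\varepsilon=O(h+\kappa M\sqrt h)$. Put $Y_n(\vartheta)=Z_n(c[\vartheta])/\kappa$. Dividing \eqref{eq-basic} by $\kappa^2$ and using Lemma~\ref{lem-quad}, we obtain, uniformly on $\mathcal K_M$,
\begin{equation}\label{eq-local}
n\{W_n(c[\vartheta])-W_n(c^*)\}=b\|(\Pi\vartheta)'\|_2^2+Y_n(\vartheta)+o(1).
\end{equation}

We next find the limit of $Y_n$. Write $Y_n(\vartheta)=\nu_n\xi_\vartheta$, where $\xi_\vartheta=k^2(\phi_{c[\vartheta]}-\phi_{c^*})/\kappa$. By \eqref{eq-lip}, $\|\xi_\vartheta-\xi_{\tilde\vartheta}\|_\infty\le C\|\vartheta-\tilde\vartheta\|_\infty$. Applying \eqref{eq-max} to differences with $\|\vartheta-\tilde\vartheta\|_\infty$ small shows that $Y_n$ is asymptotically equicontinuous on $\mathcal K_M$.

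The $j$th center moves by $u_j=h\kappa\{\tau(t_j)\vartheta(t_j)+o(1)\}$. Outside a set of probability $O(\kappa)$, the nearest center has the same index for $c[\vartheta]$ as for $c^*$. At such a point $x$ of the $j$th cluster,
\[
\xi_\vartheta(x)=k^2\{u_j^2-2(x-c_j^*)u_j\}/\kappa=-2k(x-c_j^*)\tau(t_j)\vartheta(t_j)+o(1).
\]
The cluster extends a distance $h\tau(t_j)/2+O(h^2)$ on each side of $c_j^*$. Hence $\int\xi_\vartheta\,dP\to0$ and
\[
\int\xi_\vartheta\xi_{\tilde\vartheta}\,dP=\sum_j4k^2\tau(t_j)^2\vartheta(t_j)\tilde\vartheta(t_j)f(c_j^*)\frac{h^3\tau(t_j)^3}{12}+o(1)\to\frac{A^3}3\int_0^1\tau^2\vartheta\tilde\vartheta .
\]
The functions $\xi_\vartheta$ are uniformly bounded, so the Lindeberg theorem applies. Thus $Y_n$ converges weakly in $C(\mathcal K_M)$ to
\[
Y(\vartheta)=-\Big(\frac{A^3}3\Big)^{1/2}\int_0^1\tau\vartheta\,dB=-2b\int_0^1V'\vartheta' .
\]
The last equality holds because $\int_0^1\partial_tK(t,s)\vartheta'(t)\,dt=\vartheta(s)$. It follows that
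\begin{equation}\label{eq-square}
b\|\vartheta'\|_2^2+Y(\vartheta)=b\|(\vartheta-V)'\|_2^2-b\|V'\|_2^2 .
\end{equation}

Let $\hat\vartheta=\theta_{\hat c}/\kappa$. We have shown that $\cE(\hat c)=O_p(\kappa^2)$. So for large $M$, both $\hat\vartheta$ and $V$ lie in $\mathcal K_M$ with probability close to one. By Skorokhod's representation we may assume that $Y_n\to Y$ uniformly on $\mathcal K_M$. On the event just described, compare $\hat c=c[\hat\vartheta]$ with $c[V]$ in \eqref{eq-local}. This gives
\[
b\|\hat\vartheta'\|_2^2+Y(\hat\vartheta)\le b\|V'\|_2^2+Y(V)+o(1),
\]
and hence $\|(\hat\vartheta-V)'\|_2\to0$ by \eqref{eq-square}. Since $U_n(t_j)=\{\tau(t_j)+o(1)\}\hat\vartheta(t_j)$ uniformly, $U_n\to\tau V$. Lemma~\ref{lem-quad} gives $nR_n\to b\|V'\|_2^2$, and \eqref{eq-local} and \eqref{eq-square} give the same limit for $nT_n$. Letting $M\to\infty$ proves (a).

(b) Suppose that $\kappa\ge\kappa_0>0$ for large $n$. By \eqref{eq-lip}, $\|U_n\|_\infty\le C_0\cE(\hat c)^{1/2}/\kappa$. Apply the second bound of Lemma~\ref{lem-tail} with $E=\kappa^2x^2/C_0^2$, which is admissible once $x$ exceeds a constant depending on $\kappa_0$. With \eqref{eq-reg}, this gives $\limsup_n\pr(\|U_n\|_\infty>x)\le C\exp(-\kappa_0^2x^4/C)$. If $\kappa\to\infty$, then $\|U_n\|_\infty=O_p(\kappa^{-1/3})$.

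If $k^4/n$ does not tend to zero, part (b) applies along a subsequence, and its tail bound excludes a nondegenerate normal limit. Since $\tau(t)V(t)$ is nondegenerate for $0<t<1$, the last statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-const}]
Now $\kappa\to\infty$, and the normalization in the theorem is $k^{4/3}n^{2/3}=k^4/\kappa^{4/3}$.

\emph{Step 1: reduction to a variational problem.}
Enlarge $\varepsilon_n\to0$ in \eqref{eq-reg} so that $\varepsilon_n\ge h+(\kappa^{2/3}/k)^{1/2}$. For fixed $M$, let
\[
\mathcal D_n=\{c\in\cC(\varepsilon_n):\cE(c)\le M\kappa^{4/3}\}.
\]
For $c\in\mathcal D_n$, let $N_c$ be the piecewise linear function with $N_c(s_j)=kt_j$ for $0\le j\le k+1$. Define the phase $\chi_c(s)=ks-N_c(s)$, which belongs to $H^1_0[0,1]$. Then
\[
\|\chi_c'\|_2^2=k^2\sum_j\frac{(\lambda_j-\omega_jh)^2}{\lambda_j}=\{1+O(\varepsilon_n)\}\,k^3\sum_j\frac{(\lambda_j-\omega_jh)^2}{\omega_j}.
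\]
Since $\lambda_j^*=\omega_jh+O(h^2)$, the triangle inequality gives $\|\chi_c'\|_2=\{1+O(\varepsilon_n)\}\cE(c)^{1/2}+O(1)$. By Lemma~\ref{lem-quad}, uniformly on $\mathcal D_n$,
\[
k^4\{W(c)-W(c^*)\}=b\|\chi_c'\|_2^2+o(\kappa^{4/3}).
\]

For a function $\chi$, put $\zeta_\chi(x)=\tau(s)^2q\{ks-\chi(s)\}$, where $s=G(x)$. The centers are the points at which $N_c\in\mathbb Z+\frac12$, and $N_c'=k\{1+O(\varepsilon_n)\}$. Therefore
\[
k^2\phi_c=\zeta_{\chi_c}+(\tau\circ G)^2/12+g_c,\qquad\text{with }\|g_c\|_\infty\le C\varepsilon_n .
\]
By \eqref{eq-lip}, \eqref{eq-bs} and the Lipschitz continuity of $q$, the class $\{g_c:c\in\mathcal D_n\}$ has $\log N(u,\cdot)=O(\kappa^{2/3})/u$. So \eqref{eq-max} gives $\sup_{\mathcal D_n}|\nu_ng_c|=o_p(\kappa^{1/3})$. Also $\nu_n\{(\tau\circ G)^2/12-k^2\phi_{c^*}\}=O_p(1)$.

For fixed $\beta>0$, define
\[
H_\beta(\chi)=-\beta\kappa\,\nu_n\zeta_\chi-b\|\chi'\|_2^2 .
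\]
We have shown that, uniformly on $\mathcal D_n$,
\begin{equation}\label{eq-H}
-k^4\{W(c)-W(c^*)\}-\beta\kappa Z_n(c)=H_\beta(\chi_c)+o_p(\kappa^{4/3}).
\end{equation}

\emph{Step 2: blocks.}
Fix $L>0$. Divide the $s$-interval $[0,1]$ into $m=\lceil\kappa^{2/3}/L\rceil$ blocks of length $w=1/m$. For a block $I=[t,t+w]$ and $\vartheta\in H^1[0,1]$, let
\[
Y_I(\vartheta)=-w^{-1/2}\,\nu_n\Big[1_I(s)\,\tau(s)^2\,q\Big\{ks-\vartheta\Big(\frac{s-t}w\Big)\Big\}\Big],\qquad s=G(x).
\]
With $\vartheta_I(u)=\chi(t+wu)$,
\[
H_\beta(\chi)=m\sum_I\big\{\beta\kappa w^{3/2}Y_I(\vartheta_I)-b\|\vartheta_I'\|_2^2\big\}.
\]
For a set $\Theta\subset H^1[0,1]$, define
\[
F_I(\Theta)=\sup_{\vartheta\in\Theta}\{\beta\kappa w^{3/2}Y_I(\vartheta)-b\|\vartheta'\|_2^2\},\qquad
\Phi(z,\Theta)=\E\sup_{\vartheta\in\Theta}\{z\GG_1(\vartheta)-\|\vartheta'\|_2^2\}.
\]
We use $\Theta=H^1$ and the sets $\Theta_J=\{\vartheta\in H^1_0:\|\vartheta'\|_\infty\le J\}$.

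\begin{lemma}\label{lem-block}
For $\Theta=H^1$ or $\Theta=\Theta_J$, uniformly over the blocks,
\[
\E F_I(\Theta)=b\,\Phi\{z(t),\Theta\}+o(1),\qquad z(t)=\beta L^{3/2}A^{3/2}\tau(t)/b .
\]
\end{lemma}

\begin{lemma}\label{lem-gamma}
The limit \eqref{eq-gamma} exists and $0<\gamma<\infty$. As $z\to\infty$, both $z^{-4/3}\Phi(z,H^1_0)$ and $z^{-4/3}\Phi(z,H^1)$ tend to $\gamma$.
\end{lemma}

Replacing one observation affects at most two blocks, and changes $m\sum_IF_I(\Theta)$ by at most $C\beta\kappa/\sqrt n$. By the Efron--Stein inequality, this sum has variance $O(\kappa^2)=o(\kappa^{8/3})$. Lemma~\ref{lem-block} therefore gives
\begin{equation}\label{eq-sum}
\kappa^{-4/3}\,m\sum_IF_I(\Theta)\to\frac b{L^2}\int_0^1\Phi\{z(t),\Theta\}\,dt\quad\text{in probability}.
\end{equation}
As $J\to\infty$, $\Phi(z,\Theta_J)$ increases to $\Phi(z,H^1_0)$, because Lipschitz functions are dense in $H^1_0$. For $\Theta=H^1$ and for $\Theta=H^1_0$, Lemma~\ref{lem-gamma} shows that the right side of \eqref{eq-sum} tends, as $L\to\infty$, to
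\[
\gamma\beta^{4/3}A^2b^{-1/3}\int_0^1\tau^{4/3}=\beta^{4/3}\Gamma_f .
\]
Here we used $\int_0^1\tau^{4/3}=A^{1/3}\int_0^1f^{-1/9}$.

\emph{Step 3: upper and lower bounds.}
Put $x_n=k^4R_n/\kappa^{4/3}$ and $y_n=-\kappa Z_n(\hat c)/\kappa^{4/3}$. By \eqref{eq-basic}, $y_n-x_n=k^4T_n/\kappa^{4/3}$. For large $M$, $\hat c\in\mathcal D_n$ with probability close to one. Moreover, $H_\beta(\chi)\le m\sum_IF_I(H^1)$ for every $\chi$. From \eqref{eq-H} and \eqref{eq-sum}, letting $L$ and $M$ grow, we obtain
\begin{equation}\label{eq-up}
\beta y_n-x_n\le\beta^{4/3}\Gamma_f+o_p(1)\qquad\text{for each }\beta>0 .
\end{equation}

For the converse take $\beta=1$. Concatenate maximizers over $\Theta_J$ in the blocks. This yields $\chi\in H^1_0$ with $\|\chi'\|_\infty\le Jm=o(k)$ and $H_1(\chi)=m\sum_IF_I(\Theta_J)$. Define centers $c$ by
\[
ks_j-\chi(s_j)=j-\tfrac12,\qquad 1\le j\le k .
\]
Then $|\lambda_j-\omega_jh|\le Jm\lambda_j/k$. Since $m/k=o(\varepsilon_n)$, we have $c\in\mathcal D_n$ for large $n$, provided that $M$ is large in terms of $J$ and $L$.

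The phase $\chi_c$ is the linear interpolant of $\chi$ at the $s_j$. So $\|\chi_c'\|_2\le\|\chi'\|_2\le Jm$ and $\|\chi_c-\chi\|_\infty\le CJm/k=o(1)$. By \eqref{eq-bs} and \eqref{eq-max}, applied to the class of all such differences, $\nu_n(\zeta_{\chi_c}-\zeta_\chi)=o_p(\kappa^{1/3})$. Thus $H_1(\chi_c)\ge H_1(\chi)-o_p(\kappa^{4/3})$. Since $W_n(\hat c)\le W_n(c)$, \eqref{eq-basic} and \eqref{eq-H} give
\[
k^4T_n\ge m\sum_IF_I(\Theta_J)-o_p(\kappa^{4/3}).
\]
Using \eqref{eq-sum}, and letting first $J$ and then $L$ grow, we conclude that
\begin{equation}\label{eq-low}
y_n-x_n\ge\Gamma_f-o_p(1).
\end{equation}

\emph{Step 4: conclusion.}
By \eqref{eq-up} with $\beta=1$ and \eqref{eq-low}, $y_n-x_n\to\Gamma_f$, which is the statement for $T_n$. Subtracting this from \eqref{eq-up} gives
\[
(\beta-1)y_n\le(\beta^{4/3}-1)\Gamma_f+o_p(1).
\]
Letting $\beta\to1$ from above and from below shows that $y_n\to4\Gamma_f/3$. Hence $x_n\to\Gamma_f/3$.
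\end{proof}

\section*{Appendix B: Proofs of Supporting Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem-gaps}]
It suffices to consider a sequence with $k\to\infty$ and $\eta(Q)\to0$, and to show that its minimizers satisfy $\max_j|\mu_j-h|=o(h)$.

We first show that all gaps have length $O(h)$. Let $g\ge h/2$ be the length of the longest gap. Insert a center at its midpoint. On the central interval of length $g/4$, the squared distance falls by at least $(3g/8)^2-(g/8)^2$. This interval has $Q$-measure at least $g/C$, so the criterion falls by at least $g^3/C$. Next, some $j$ with $1<j<k$ satisfies $c_{j+1}-c_{j-1}\le2/(k-2)\le3h$. Deleting this $c_j$ raises the criterion by at most $Ch^3$. Optimality now gives $g\le Ch$.

On a gap of length $O(h)$, the function $\phi_c$ is $O(h^2)$ and its superlevel sets are intervals. Its integrals against $Q$ and $P$ therefore differ by $O\{h^3\eta(Q)\}$. By \eqref{eq-gap}, any such gap contributes
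\[
(A^3/12)\,\omega_j\mu_j^3+o(h^3)
\]
to the criterion, uniformly in its position. This applies both to the minimizer and to the modifications below.

Move the center between the gaps $j$ and $j+1$ so that $\mu_j$ and $\mu_{j+1}$ are both replaced by their weighted mean $\bar\mu$. For $\mu,\bar\mu\ge0$,
\[
\mu^3-\bar\mu^3-3\bar\mu^2(\mu-\bar\mu)=(\mu+2\bar\mu)(\mu-\bar\mu)^2\ge|\mu-\bar\mu|^3 .
\]
So the move lowers the criterion by at least $|\mu_j-\mu_{j+1}|^3/C-o(h^3)$. Hence $\max_j|\mu_j-\mu_{j+1}|=o(h)$.

Fix an integer $\ell\ge2$, and let $\mu_i$ and $\mu_j$ be the smallest and largest values. If $|i-j|\le4\ell$, they differ by $o(h)$. Otherwise choose two disjoint runs of $\ell$ consecutive interior gaps, with indices within $\ell$ of $i$ and of $j$ respectively. Replace the first run by $\ell-1$ equal gaps and the second by $\ell+1$ equal gaps, on the scale $s$. The number of centers is unchanged. The criterion changes by $A^3/12$ times
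\[
\Big\{\frac{\ell^3}{(\ell-1)^2}-\ell\Big\}\mu_i^3+\Big\{\frac{\ell^3}{(\ell+1)^2}-\ell\Big\}\mu_j^3+o(h^3)=2(\mu_i^3-\mu_j^3)+O(h^3/\ell)+o(h^3).
\]
This must be nonnegative. Since $\ell$ is arbitrary and $\mu_i\le h\le\mu_j$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-quad}]
By Lemma~\ref{lem-gaps}, $\mu_j^*=h\{1+o(1)\}$ uniformly. Thus $c^*$ is an interior minimizer and the gradient of $W$ vanishes there. Differentiate the sum of \eqref{eq-gap} in the direction that increases $\lambda_i$ and decreases $\lambda_j$ at unit speed. Each $s_l$ moves with speed at most one. The terms $\lambda_l^4\psi_l$ therefore contribute $O(h^3)+k\,O(h^4)$, and we get $\mu_i^{*2}-\mu_j^{*2}=O(h^3)$. Hence $\mu_j^*=h+O(h^2)$.

Now let $c\in\cC$, and put $\delta_j=\lambda_j-\lambda_j^*$ and $\Delta=\sum_j|\delta_j|$. Then $\max_j|s_j-s_j^*|\le\Delta$ and $\Delta^2\le(k+1)\sum_j\delta_j^2$. Along the segment from $s^*$ to $s$, all gaps are $O(h)$. The second derivative of $\sum_j\lambda_j^4\psi_j$ along it is at most
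\[
C\sum_j\big(h^2\delta_j^2+h^3|\delta_j|\Delta+h^4\Delta^2\big)\le Ch^2\sum_j\delta_j^2
\]
in absolute value. The first derivative of $W$ vanishes at $s^*$, and the remainder of the cubic terms is explicit. Hence
\[
W(c)-W(c^*)=\frac{A^3}{12}\sum_j(\mu_j+2\mu_j^*)\frac{\delta_j^2}{\omega_j}+O\Big(h^2\sum_j\delta_j^2\Big).
\]
Multiplying by $k^4$ gives both statements about $\cE(c)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-tail}]
Let $e_i=2^iE$ for $i\ge0$. Suppose that $\hat c\in\cC$ and $e_i<\cE(\hat c)\le2e_i$. Since $W_n(\hat c)\le W_n(c^*)$, Lemma~\ref{lem-quad} and \eqref{eq-basic} imply
\[
\sup_{c\in\cC,\ \cE(c)\le2e_i}|Z_n(c)|\ge\frac{e_i}{C_1\kappa}.
\]
Apply the tail bound in \eqref{eq-max} with $D=\sigma=C\sqrt{e_i}$. If $E\ge C\kappa^2$, the displayed event has probability at most $\exp\{-e_i/(C\kappa^2)\}$.

Alternatively, apply it with $D=C\sqrt{e_i}$ and $\sigma=C$. If $E\ge C\max(\kappa,\kappa^{4/3})$ with $C$ large, then $e_i/\kappa$ exceeds a large multiple of $1+e_i^{1/4}$. The probability is then at most $\exp\{-e_i^2/(C\kappa^2)\}$. Summing over $i$ gives the two bounds.
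\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-gain}]
Let $\ell=\lfloor k/m\rfloor\ge8$, and take $m$ disjoint runs of $\ell$ consecutive centers. Fix $0<\alpha\le1/10$. To perturb a run with first index $j_-$ and last index $j_+$, replace $s_j^*$ by
\[
s_j^*+\frac{2\alpha h}{\ell}\min(j-j_-,\,j_+-j),\qquad j_-\le j\le j_+ .
\]
Let $g_r$ be the change in $\phi_{c^*}$ caused by perturbing the $r$th run. The end centers of a run do not move. So the $g_r$ have disjoint supports, and their effects add. Perturbing any set of runs gives a configuration in $\cC$ with energy at most $8\alpha^2m^2$.

By \eqref{eq-lip}, $\|g_r\|_\infty\le C\alpha h^2$, and the support of $g_r$ has probability at most $C/m$. At least $\ell/2$ centers of the run move by at least $\alpha h/4$ on the scale $s$. For such a center, on the interval $|G(x)-s_j^*|\le h/4$, the nearest center has index $j$ before and after the perturbation. There $g_r$ is affine in $x$, with slope of absolute value at least $\alpha h/C$. Each such interval contributes at least $\alpha^2h^5/C$ to the variance of $g_r(X_1)$. Therefore
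\[
C^{-1}\alpha^2h^4/m\le\operatorname{var}g_r(X_1)\le C\alpha^2h^4/m .
\]

Put $Y_r=\nu_ng_r$. Since $m\le n$,
\[
\E Y_r^4\le3(\E Y_r^2)^2+4\|g_r\|_\infty^2\,\E Y_r^2/n\le C(\E Y_r^2)^2 .
\]
H\"older's inequality then gives $\E|Y_r|\ge\alpha h^2/(C\sqrt m)$. Let $S=\sum_r\max(-Y_r,0)$. As $\E Y_r=0$, we have $\E S\ge\alpha h^2\sqrt m/C$. Replacing one observation changes $S$ by at most $C\alpha h^2/\sqrt n$, so $\operatorname{var}S\le C\alpha^2h^4$ by the Efron--Stein inequality. Hence $S\ge\E S/2$ with probability at least $1-C/m$.

On this event, perturb exactly the runs with $Y_r<0$. By \eqref{eq-basic} and Lemma~\ref{lem-quad},
\[
k^4T_n\ge\kappa\alpha\sqrt m/C_2-C_3\alpha^2m^2 .
\]
Choose $\alpha=a\kappa m^{-3/2}$ with $a=\min\{1/10,1/(2C_2C_3)\}$. This is admissible because $m\ge\kappa^{2/3}$, and it gives $k^4T_n\ge a\kappa^2/(2C_2m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-block}]
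By a subsequence argument, and since $\Phi$ is continuous in $z$, it suffices to treat blocks whose left endpoints converge to some $t$. We have $w\to0$ and $\kappa w^{3/2}\to L^{3/2}$. Moreover $kw\to\infty$, because $k/\kappa^{2/3}=(n/k)^{1/3}$.

By periodicity we may assume that $\vartheta(0)\in[0,1]$. For $E\ge1$ let
\[
\mathcal B_E=\{\vartheta:\vartheta(0)\in[0,1],\ \|\vartheta'\|_2^2\le E\}.
\]
This set is compact in the uniform norm, and $\log N(u,\mathcal B_E)\le C\sqrt E/u$ by \eqref{eq-bs}. Apply \eqref{eq-max} with $\pi\le Cw$. It shows that $Y_I$ is asymptotically equicontinuous on $\mathcal B_E$, and that
\begin{equation}\label{eq-blockmom}
\E\sup_{\mathcal B_E}|Y_I|^2\le C\sqrt E .
\end{equation}
By Dudley's entropy bound, $\GG_1$ also satisfies \eqref{eq-blockmom}.

The variable $G(X_1)$ has density $A^3/\tau^2$. Since $kw\to\infty$, averaging over the periods of $q$ gives
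\[
\operatorname{cov}\{Y_I(\vartheta),Y_I(\tilde\vartheta)\}\to A^3\tau(t)^2\int_0^1\!\!\int_0^1q\{y-\vartheta(u)\}\,q\{y-\tilde\vartheta(u)\}\,dy\,du .
\]
The summands of $Y_I$ are $O\{(nw)^{-1/2}\}=o(1)$, so the Lindeberg theorem applies. Hence $Y_I$ converges weakly to $A^{3/2}\tau(t)\GG_1$ in $C(\mathcal B_E)$.

The supremum defining $F_I(\Theta\cap\mathcal B_E)$ is a Lipschitz function of $Y_I$ in the uniform norm, and it is bounded in $L^2$ by \eqref{eq-blockmom}. Its mean therefore converges to $b\,\Phi\{z(t),\Theta\cap\mathcal B_E\}$. This proves the lemma for $\Theta_J$, which is contained in some $\mathcal B_E$.

For $\Theta=H^1$ we remove the truncation. Let $S_i=2\beta\kappa w^{3/2}\sup_{\mathcal B_{2^{i+1}}}|Y_I|$. Comparing with $\vartheta=0$ gives
\[
0\le F_I(H^1)-F_I(\mathcal B_{2^{i_0}})\le\sum_{i\ge i_0}\max(S_i-b2^i,0)\le\sum_{i\ge i_0}\frac{S_i^2}{4b\,2^i}.
\]
By \eqref{eq-blockmom}, the right side has mean $O(2^{-i_0/2})$, uniformly in $n$. The same argument applies to $\GG_1$, and shows in particular that $\Phi(z,H^1)<\infty$. Letting $i_0\to\infty$ completes the proof.
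\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-gamma}]
Let $p(L)$ and $\tilde p(L)$ be the expected suprema of $\GG_L(\theta)-\|\theta'\|_2^2$ over $H^1_0[0,L]$ and over $H^1[0,L]$. Rescaling time gives
\begin{equation}\label{eq-scale}
\Phi(L^{3/2},H^1_0)=Lp(L),\qquad\Phi(L^{3/2},H^1)=L\tilde p(L).
\end{equation}
So $0\le p\le\tilde p<\infty$, by the finiteness shown in the previous proof.

Concatenating paths shows that $p$ is superadditive, and restricting them shows that $\tilde p$ is subadditive. Hence $p(L)/L$ converges to $\gamma=\sup_Lp(L)/L\le\tilde p(1)$. For any nonzero $\theta\in H^1_0[0,1]$, the variable $\GG_1(\theta)-\GG_1(0)$ is a nondegenerate Gaussian. It follows that
\[
\gamma\ge p(1)\ge\E\max\{\GG_1(0),\ \GG_1(\theta)-\|\theta'\|_2^2\}>0 .
\]
By \eqref{eq-scale}, it remains to prove that $\tilde p(L)\le p(L+2)+o(L)$.

Put $L'=L+2$. For an integer $v$, let $S_v$ be the supremum of $\GG_{L'}(\theta)-\|\theta'\|_2^2$ over paths with $\theta(0)=0$ and $\theta(L')=v$. Take any path on $[1,L+1]$, and subtract an integer so that it starts in $[0,1)$. Extend it linearly on $[0,1]$ and on $[L+1,L']$, with slopes at most one in absolute value, so that it starts at $0$ and ends at an integer. This adds at most $2$ to the energy. The noise on the two added pieces is bounded by a supremum over linear paths on unit intervals, whose mean is an absolute constant. Thus
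\[
\tilde p(L)\le\E\sup_vS_v+C .
\]

We now use shear invariance, as in Bakhtin et al.\ (2014). Write $\theta(t)=vt/L'+\theta_0(t)$ with $\theta_0\in H^1_0$. Then $\|\theta'\|_2^2=v^2/L'+\|\theta_0'\|_2^2$. The covariance of $\GG_{L'}$ depends only on the difference of two paths, so $S_v+v^2/L'$ has the law of $S_0$, whose mean is $p(L')$. Every $\GG_{L'}(\theta)$ has variance at most $L'$. Gaussian concentration (Boucheron et al., 2013) therefore gives $\log\E\exp[a\{S_0-p(L')\}]\le a^2L'/2$ for $a>0$. Consequently,
\[
\E\sup_vS_v\le\frac1a\log\sum_{v\in\mathbb Z}\E e^{aS_v}\le p(L')+\frac{aL'}2+\frac1a\log\sum_{v\in\mathbb Z}e^{-av^2/L'} .
\]
With $a=L^{-1/2}$, the last two terms are $O(\sqrt L\log L)$, as required.
\end{proof}

\end{document}
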